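\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fewer tangencies between two families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two families, each made of $n$ pairwise disjoint curves, determine $O(n^{49/33+\eps})$ tangencies for every $\eps>0$. The best previous bound was $O(n^{3/2})$.
For doubly-grounded families we prove the bound $O(n^{4/3})$. This matches a construction of Keszegh and P\'alv\"olgyi, and was known only under a conjecture on forbidden $0$-$1$ matrices.
If just one of the two families is grounded, we obtain $O(n^{7/5})$.
\end{abstract}

\section{Introduction}

A \emph{red-blue family} is a family of red and blue planar curves in which curves of equal color are disjoint. We are interested in how many pairs can touch in a red-blue family of $n$ curves.
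The question goes back to Pinchasi and Ben-Dan (see \cite{PST}), who observed that the graph of touching pairs can be drawn without a self-crossing four-cycle. The work of Pinchasi and Radoi\v ci\'c \cite{PR} and of Marcus and Tardos \cite{MT} on such drawings gave the upper bound $O(n^{3/2}\log n)$. Janzer, Janzer, Methuku and Tardos \cite{JJMT} removed the logarithm, and $O(n^{3/2})$ has remained the best known bound (see \cite{AK}).
In the other direction, Pach, Suk and Treml \cite{PST} constructed families with $\Omega(n\log n)$ tangencies, and Keszegh and P\'alv\"olgyi \cite{KP} raised this to $\Omega(n^{4/3})$.

Forbidding self-crossing four-cycles cannot give an exponent below $3/2$, since there are graphs with $\Omega(n^{3/2})$ edges and no four-cycle at all. Our main result lowers the exponent to less than $1.485$.

\begin{thm}\label{thm:main}
For every $\eps>0$, a red-blue family of $n$ curves has $O_\eps(n^{49/33+\eps})$ tangencies.
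\end{thm}

The construction of \cite{KP} is \emph{doubly-grounded}: its curves lie in a vertical strip, the red ones reach the left side, and the blue ones reach the right side. Keszegh and P\'alv\"olgyi showed that it is optimal among such families if a conjecture of Pach and Tardos \cite{PT} on $0$-$1$ matrices is true. We prove its optimality without this hypothesis.

\begin{thm}\label{thm:doubly}
A doubly-grounded family of $a$ red and $b$ blue curves has $O(a^{2/3}b^{2/3}+a+b)$ tangencies. Hence the maximum for $n$ curves is $\Theta(n^{4/3})$.
\end{thm}

Call a red-blue family \emph{grounded} if it lies in a closed halfplane and every blue curve reaches the boundary line.

\begin{thm}\label{thm:grounded}
A grounded family of $a$ red and $b$ blue curves has $O(a^{4/5}b^{3/5}+a+b)$ tangencies.
\end{thm}

Table \ref{table} compares these bounds with the earlier ones. In the general and the grounded case we do not reach the lower bound, and the right exponent remains open.

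\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Family} & \textbf{Lower bd \cite{KP}} & \textbf{Previous upper bd} & \textbf{New upper bd}\\ \hline
general & $\Omega(n^{4/3})$ & $O(n^{3/2})$ \cite{JJMT} & $O(n^{49/33+\eps})$\\ \hline
grounded & $\Omega(n^{4/3})$ & $O(n^{3/2})$ \cite{JJMT} & $O(n^{7/5})$\\ \hline
doubly-grounded & $\Omega(n^{4/3})$ & $O(n^{3/2})$ \cite{KP} & $O(n^{4/3})$\\ \hline
\end{tabular}
\caption{Unconditional bounds for red-blue families of $n$ curves.}
\label{table}
\end{table}

All three proofs use the pairs that do not touch, by recording which of them meet and which are disjoint. Among the curves touching a fixed curve, this relation avoids an alternating pattern. That pattern and its connection with arrangements of curves are known from the study of ABA-free and ABAB-free hypergraphs \cite{ABA,ABAB}. We also rely on random sampling in the manner of Clarkson and Shor \cite{CS} and of Clarkson et al.~\cite{CEGSW}.

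A related problem with the same barrier is that of cutting curves into pseudo-segments. Very recently, Chan and Zheng \cite{CZ} showed that $O(n^{13/9+\eps})$ cuts suffice for $n$ circles or parabolas. They combine a polynomial partition of the parameter space with vertical slabs in the plane, and neither tool is available for arbitrary curves. Still, theirs is the closest earlier argument to our proof of Theorem \ref{thm:main}. Our classes and spans play roles similar to their cells and slabs, and the double counting in Lemma \ref{lem:triples} is that of their Observation 2.4.

\subsection{Technical definitions}

We follow the conventions of \cite{KP}. Curves are Jordan arcs, any two have finitely many common points, and no point lies on three curves. In the grounded cases no two curves meet on a boundary line. Two curves \emph{touch} if they have exactly one common point, which is interior to both and is not a crossing. The union of the curves is a finite plane graph, so we may take them to be polygonal.

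Throughout, $G$ is a graph on the curves whose edges are some of the touching pairs. We write $N(z)$ for the neighborhood of $z$ in $G$, and $|H|$ for the number of edges of a graph $H$. For curves $u,v$ of different colors let
\[
M(u,v)=M(v,u)=\begin{cases}
\phantom{-}0 & \text{if $uv$ is an edge of $G$,}\\
\phantom{-}1 & \text{if $u$ and $v$ meet and $uv$ is not an edge of $G$,}\\
-1 & \text{if $u$ and $v$ are disjoint.}
\end{cases}
\]
Any edge $uv$ of $G$ can be \emph{opened}: a small change near the common point makes $u$ and $v$ disjoint and affects no other pair.

Walking clockwise around a curve $z$, close to it and starting at an endpoint, we encounter the members of $N(z)$ in a linear order $<_z$. The spaces between consecutive members are the \emph{slots} of $z$. The \emph{span} of a set $A\subseteq N(z)$ is the set of slots between its first and last elements.

The \emph{trace} of a curve $u$ on a set $S$ of curves of the other color is the set of members of $S$ that meet $u$. A curve \emph{splits} a set of curves if it meets some but not all of them.
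All statements about general red-blue families also hold with the colors exchanged.

\section{Curves touching a common curve}

For curves $v,v'$ of the same color, say that $v$ \emph{dominates $v'$ at $u$} if $M(u,v)\ge 0\ge M(u,v')$. In particular, this holds whenever $M(u,v)>M(u,v')$.

\begin{claim}\label{claim:abab}
Let $z,v,v'$ be distinct curves of the same color. There are no $u_1<_zu_2<_zu_3<_zu_4$ in $N(z)$ such that $v$ dominates $v'$ at $u_1$ and $u_3$, while $v'$ dominates $v$ at $u_2$ and $u_4$.
\end{claim}

\begin{proof}
Open those of $u_1v'$, $u_3v'$, $u_2v$, $u_4v$ that are edges. Then $u_1\cup v\cup u_3$ and $u_2\cup v'\cup u_4$ are disjoint connected sets. Each meets $z$ only at two points of tangency, and these four points alternate around $z$. This contradicts the Jordan curve theorem.
\end{proof}

The reversal of cyclic orders used in the next proof is the starting point of \cite{PR}.

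\begin{claim}\label{claim:pivot}
The graph $G$ contains no $K_{3,3}$. Moreover, let $v,v'$ be distinct curves of the same color. If there are pairs $u,u'\in N(v)\cap N(v')$ with $u<_vu'$ and $u<_{v'}u'$, then some slot of $v$ lies in the span of all these pairs.
\end{claim}

We fix such a slot and call it the \emph{pivot of $v'$ on $v$}.

\begin{proof}
The curves of a complete bipartite subgraph of $G$ meet only at their tangencies. So they yield a plane drawing of that subgraph, in which the edges around a vertex $z$ follow the order $<_z$ cyclically. This excludes $K_{3,3}$.

Let $w_1<_v\dots<_vw_r$ be the common neighbors of $v$ and $v'$. In a plane drawing of $K_{2,r}$ the cyclic orders around $v$ and $v'$ are opposite. Hence $<_{v'}$ lists them as $w_j,\dots,w_1,w_r,\dots,w_{j+1}$ for some $j$. The pairs on which the two orders agree are the pairs $w_h,w_i$ with $h\le j<i$, so the slot following $w_j$ works.
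\end{proof}

\begin{lem}\label{lem:traces}
In a red-blue family of $n$ curves, let $A\subseteq N(z)$. Let $S$ be a set of curves of the color of $z$, at most $q$ of which split $A$. Partition $A$ according to the traces on $S$.
\begin{enumerate}
\item[(a)] There are at most $2(q+1)^2$ parts.
\item[(b)] From each part we can keep at least half of the elements so that every slot of $z$ lies in the spans of at most $(q+1)(1+\log_2 n)$ of the kept sets.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that all members of $S$ split $A$. In particular, $z\notin S$.

(a) Write $S$ as a list and go through $A$ in the order $<_z$. At $u\in A$, move the curves meeting $u$ to the front of the list by adjacent transpositions, each exchanging a curve that meets $u$ with one that does not. By Claim \ref{claim:abab}, no pair is exchanged four times. Every trace appears as an initial segment of the list, and a transposition creates at most one new initial segment. So there are at most $q+1+3\binom q2$ traces.

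(b) A \emph{gap} of a part is the span of two of its consecutive elements. Cut each part at a longest gap and keep the larger side. A trace has one of $q+1$ sizes, so it suffices to show that parts with traces of a fixed size cover a given slot at most $1+\log_2n$ times.

Let $P,P'$ be two such parts. Their traces are incomparable, so by Claim \ref{claim:abab} no four elements alternate between $P$ and $P'$. Suppose that both kept sets cover the slot. Then it lies in uncut gaps $I$ of $P$ and $I'$ of $P'$. As there is no alternation, these gaps are nested, say $I\subseteq I'$, and all of $P$ lies between the two ends of $I'$. Thus $I'$ contains both $I$ and the gap at which $P$ was cut, which gives $|I'|\ge2|I|$. Since gaps have between $1$ and $n$ slots, the bound follows.
\end{proof}

\section{Upper bounds for the grounded cases}

We turn the tangencies into incidences and apply the following result.

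\begin{thm}[Pach and Sharir \cite{PS}]\label{thm:PS}
Fix integers $r\ge2$ and $s\ge1$. Consider $a$ simple curves such that any two have at most $s$ common points and at most $s$ of them pass through any $r$ given points. Then they have
$O\big(a^{(2r-2)/(2r-1)}\,b^{r/(2r-1)}+a+b\big)$ incidences with any $b$ points.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:doubly} and \ref{thm:grounded}]
A doubly-grounded family is grounded, so we start with a grounded family. Add an auxiliary red segment $z$ just outside the halfplane, and extend or bend each blue curve near one of its boundary points so that it touches $z$. Let $G$ consist of all touching pairs, and let $v_1<_z\dots<_zv_b$ be the blue curves. From now on, red curves are those other than $z$.

Two red curves have at most two common neighbors, as three would form a $K_{3,3}$ together with $z$. In the doubly-grounded case they have at most one, as noted in \cite{KP}. Indeed, suppose that $u,u'$ both touch $v,v'$, where $u$ is grounded below $u'$ and $v$ below $v'$. After opening $uv$ and $u'v'$, the connected sets $u\cup v'$ and $u'\cup v$ are disjoint, although they join the two sides of the strip in opposite orders. This is impossible.

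Write the red curves as a list. For $j=1,\dots,b$, sort the current list by the value of $M(\cdot,v_j)$, preserving the order in case of ties. By Claim \ref{claim:abab}, each pair changes its order at most three times.

In a new plane, put $p_j=(j,0)$, and give each red curve $u$ a point on the line $x=j$ as follows. If $M(u,v_j)=0$, this point is $p_j$. The other red curves get distinct points, above $p_j$ if $M(u,v_j)=1$ and below it otherwise, in the order of the $j$th list. Join the consecutive points of $u$ by segments to form a \emph{wire}. Perturb the wires slightly, so that overlapping segments are separated and no three wires meet outside the points $p_j$.

The wire of $u$ contains $p_j$ exactly when $u$ touches $v_j$. Outside these points, two wires meet only where their order in the list changes. So any two wires have at most five common points. At most two wires pass through any three given points, and in the doubly-grounded case at most two pass through any two given points. Theorem \ref{thm:PS}, with $r=3$ and $r=2$ respectively, gives the two upper bounds. The matching lower bound in Theorem \ref{thm:doubly} is the construction of \cite{KP}.
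\end{proof}

\section{Counting exceptional pairs}

The next lemma concerns curves that meet only a few members of a set, or miss only a few. The first case is the familiar planarity of Delaunay graphs combined with the Clarkson--Shor technique (compare \cite{BPR}). The second needs a separate argument. We use the Hanani--Tutte theorem \cite{Tutte}: a graph is planar if it has a drawing in which any two edges without a common endpoint cross an even number of times.

\begin{lem}\label{lem:delaunay}
Let $X$ be a set of red curves, $Y$ a set of blue curves, and $\tau\in\{-1,1\}$. For $y\in Y$ put $E(y)=\{x\in X: M(x,y)\ne\tau\}$. If $|E(y)|\le s$ for all $y\in Y$, then $O(s|X|)$ pairs of red curves are contained in some $E(y)$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the graph on $X$ whose edges are the pairs \emph{equal} to some $E(y)$. We first show that $|\Gamma|=O(|X|)$, with no assumption on the sizes of the sets $E(y)$. For each edge $e$ choose $y_e$ with $E(y_e)=e$.

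If $\tau=-1$, then $y_e$ meets the two curves of $e$ and no other member of $X$. It therefore has a subarc joining these two curves whose interior avoids all members of $X$. These subarcs are pairwise disjoint, so $\Gamma$ is planar.

Let $\tau=1$, and open all edges of $G$. Now $y_e$ misses the two curves of $e$ and meets all other members of $X$. For each non-isolated vertex $a$ of $\Gamma$ choose a neighbor $\varphi(a)$, and write $y_a$ for the curve of the edge $\{a,\varphi(a)\}$. Take a uniformly random subset $W\subseteq X$, and let $X'$ consist of the non-isolated $a\in W$ with $\varphi(a)\notin W$. An edge not of the form $\{a,\varphi(a)\}$ lies inside $X'$ with probability at least $1/16$. So we can fix $X'$ such that the induced subgraph $\Gamma'$ has at least $(|\Gamma|-|X|)/16$ edges. It is enough to show that $\Gamma'$ is planar.

Among the members of $X'$, the curve $y_a$ with $a\in X'$ misses only $a$, and the curve $y_e$ with $e\in\Gamma'$ misses only the ends of $e$. In particular these curves are all distinct. On each of them, $y$, mark a point $p(y)$ that lies on no other curve. For $a\in X'$, form a set $T_a$ from $a$ by adding, for every marked curve $y$ meeting $a$, a subarc of $y$ from $p(y)$ to $a$ that meets $a$ only at its end. Then $T_a$ is a tree, so its complement is connected.

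Draw the vertex $a$ at $p(y_a)$. For each edge $e$ of $\Gamma'$ containing $a$, join $p(y_a)$ to $p(y_e)$ by a path $\alpha_{a,e}$ in general position that avoids $T_a$. The edge $e=ab$ is drawn as $\alpha_{a,e}$ followed by $\alpha_{b,e}$.

Let $e,f$ be disjoint edges, with $a\in e$ and $c\in f$. Both $y_a$ and $y_e$ meet $c$, so $T_c$ contains a path $\beta\subseteq y_a\cup c\cup y_e$ from $p(y_a)$ to $p(y_e)$. Likewise, $T_a$ contains a path $\beta'\subseteq y_c\cup a\cup y_f$ from $p(y_c)$ to $p(y_f)$. The paths $\beta$ and $\beta'$ are disjoint, because $y_a,y_e$ miss $a$ and $y_c,y_f$ miss $c$. Also, $\alpha_{a,e}$ avoids $\beta'$ and $\alpha_{c,f}$ avoids $\beta$. Hence the closed curves $\alpha_{a,e}\cup\beta$ and $\alpha_{c,f}\cup\beta'$ meet only at the crossings of $\alpha_{a,e}$ with $\alpha_{c,f}$, and so the number of these crossings is even. Summing over the four choices of $a$ and $c$, the edges $e$ and $f$ cross an even number of times. Thus $\Gamma'$ is planar.

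To finish, assume $s\ge2$ and keep each member of $X$ independently with probability $1/s$. A pair contained in some $E(y)$ becomes an edge of the graph $\Gamma$ of the sample with probability at least $s^{-2}(1-1/s)^s\ge1/(4s^2)$. That graph has $O(|X|/s)$ edges in expectation, and the lemma follows.
\end{proof}

\section{Upper bound for the general case}

The plan is to divide the red curves into classes of curves that meet nearly the same blue curves. If there are too many tangencies, many pairs within a class have many common neighbors. Dividing the blue curves in the same way, we then find many copies of $K_{2,3}$ whose three blue curves lie in one class. Either these copies violate Claim \ref{claim:pivot}, or the blue partition can be refined to a better one than the red partition we started from. The improvement cannot be repeated indefinitely.

Fix $0<\eps<1/100$, and suppose that for arbitrarily large $n_0$ some family of $n_0$ curves has at least $n_0^{49/33+\eps}$ tangencies. Select $\lceil n_0^{49/33+\eps}\rceil$ of them, and let $d=\lceil n_0^{16/33+\eps}\rceil$. By deleting tiny subarcs, cut each curve into as few pieces as possible, each with at most $d$ selected tangencies. We obtain a family of $n\le3n_0$ curves. The selected tangencies form a graph $G$ of maximum degree at most $d$, where
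\[
|G|=\Theta(nd),\qquad d=\Theta(n^{16/33+\eps}).
\]
Put
\[
\Delta=n/d^2=\Theta(n^{1/33-2\eps}),\qquad \eta=n^{\eps}.
\]
We write $A\lesssim B$ if $A\le B(\log n)^{O(1)}$. The lemmas below are applied only $O(1/\eps)$ times in succession, so all hidden exponents depend on $\eps$ alone. A subgraph $H\subseteq G$ is \emph{large} if $|H|\gtrsim nd$.

Let $H\subseteq G$, and partition the red curves into \emph{classes}. The nonempty sets $N_H(v)\cap C$, where $v$ is blue and $C$ is a class, are the \emph{groups} of $v$. We regard each group also as a set of edges at $v$, so the groups partition the edges of $H$. Let $Y_C$ be the set of blue curves having a group in $C$. We speak of a red \emph{$L$-partition} of $H$ if, for some $\tau\in\{-1,1\}$,
\begin{enumerate}
\item[(i)] for every class $C$ and every $u\in C$, at most $L$ curves $v\in Y_C$ have $M(u,v)\ne\tau$.
\end{enumerate}
It is an \emph{$(L,g)$-partition} if in addition
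\begin{enumerate}
\item[(ii)] every slot of every blue curve $v$ lies in the spans of at most $g$ groups of $v$.
\end{enumerate}
Both properties survive the deletion of edges from $H$. Slots and the function $M$ always refer to $G$. Blue partitions are defined symmetrically.

\begin{lem}\label{lem:pairs}
Suppose that a large graph $H$ has an $L$-partition whose groups have size at most $K$. Then we can keep groups containing at least half of the edges of $H$ so that $\lesssim nKL/d$ pairs of curves lie in a common kept group.
\end{lem}

\begin{proof}
For $v\in Y_C$ let $E(v,C)=\{u\in C:M(u,v)\ne\tau\}$. This set contains the group of $v$ in $C$. By (i), the sizes of all these sets add up to at most $nL$. Put $s=2nKL/|H|$, and discard the groups with $|E(v,C)|>s$. They contain at most $KnL/s=|H|/2$ edges. By Lemma \ref{lem:delaunay}, the remaining groups in a class $C$ contain $O(s|C|)$ pairs. The total is $O(sn)\lesssim nKL/d$.
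\end{proof}

\begin{lem}\label{lem:triples}
If a large graph has an $L$-partition whose groups have size at least $3$, then $L\gtrsim d^{3/2}$.
\end{lem}

\begin{proof}
Keep a large set of groups whose sizes lie in $(K/2,K]$ for some $K$, and apply Lemma \ref{lem:pairs}. Let $\Pi$ be the graph of pairs lying in a common remaining group. Suppose that a curve $u$ belongs to $h\le d$ remaining groups. Each of them contains $\Omega(K^2)$ pairs of $\Pi$-neighbors of $u$. As $G$ has no $K_{3,3}$, each pair occurs in at most two of them. So $hK^2=O(\deg_\Pi(u)^2)$, and therefore $hK=O(\sqrt d\,\deg_\Pi(u))$. Summing over $u$ gives $ndK\lesssim\sqrt d\cdot nKL/d$.
\end{proof}

Partitions will come from random samples. Let $X$ and $Y$ be sets of curves of different colors, and put each member of $Y$ into $S$ independently with probability $p$. Divide $X$ into classes according to the traces on $S$, and choose a representative in each class $C$. For $y\in Y$, the \emph{type} of $(y,C)$ is $1$ if $y$ meets the representative of $C$, and $-1$ otherwise.

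\begin{claim}\label{claim:sample}
With probability at least $1-|X|^2n^{-4}$, the following holds for every class $C$ and every $x\in C$. The value $M(x,y)$ differs from the type of $(y,C)$ for at most $4p^{-1}\ln n+d$ curves $y\in Y$.
\end{claim}

\begin{proof}
Two curves whose traces on $Y$ differ in more than $4p^{-1}\ln n$ elements fall in the same class with probability at most $n^{-4}$. If $M(x,y)$ differs from the type, then either $y$ meets exactly one of $x$ and the representative, or $y\in N(x)$.
\end{proof}

Call a number $k$ \emph{attainable} if some large graph has a red or blue $(L,g)$-partition with $L\lesssim n/k$, $g\lesssim k$, and all groups of size at least $3$. Changing $k$ by a polylogarithmic factor does not affect this notion. By Lemma \ref{lem:triples},
\begin{equation}\label{eq:cap}
k\lesssim n/d^{3/2}\quad\text{for every attainable $k$.}
\end{equation}

\begin{lem}\label{lem:refine}
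Suppose that a large graph has an $(L,g)$-partition with $L\lesssim n/k$ and $g\lesssim k$, and that all its groups have size at least $K$, where $K\ge\eta$. Then $k\sqrt K$ is attainable.
\end{lem}

\begin{proof}
Let the partition be red. Passing to a large set of groups, we may assume that their sizes are within a factor $2$ of each other. Put $q=c\sqrt K$ for a small absolute constant $c>0$, and $p=q/L$. Since $K\le d$, Lemma \ref{lem:triples} gives $p\le1$. For each class $C$, sample $S_C\subseteq Y_C$ with probability $p$, and divide $C$ into new classes according to the traces on $S_C$.

If $v'\in Y_C$ splits the group of $v$ in $C$, then some $u$ in that group has $M(u,v')\ne\tau$. Also $M(u,v)=0\ne\tau$. By (i) and Lemma \ref{lem:delaunay} with the colors exchanged, there are $O(L|Y_C|)$ such pairs $(v,v')$. The class $C$ has $|Y_C|$ groups. So, in expectation, the average group is split by $O(pL)=O(q)$ members of its sample. Fix samples for which this average is $O(q)$ and the conclusion of Claim \ref{claim:sample} holds in every old class.

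At least half of the groups are split by $O(q)$ sampled curves, and we discard the others. By Lemma \ref{lem:traces}(a), each remaining group breaks into $O(q^2)$ parts, which is at most $K/12$ if $c$ is small enough. Discard the parts with fewer than $6$ elements. This loses less than half of each group. Shrink the other parts as in Lemma \ref{lem:traces}(b). The resulting new groups have size at least $3$, and they satisfy (ii) with $g'=O(gq\log n)\lesssim k\sqrt K$.

Each new group belongs to a blue curve and a new class, so it has a type. Keep the groups of the type that accounts for more edges. The graph is still large, and by Claim \ref{claim:sample} it satisfies (i) with $L'=4Lq^{-1}\ln n+d$. Lemma \ref{lem:triples} gives $L'\gtrsim d^{3/2}$, so $L'\ge2d$. Hence $L'\le8Lq^{-1}\ln n\lesssim n/(k\sqrt K)$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:step}
If $k\ge\sqrt d$ is attainable, then so is $\eta k$.
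\end{lem}

\begin{proof}
Take a large graph $H$ with an $(L,g)$-partition, say a red one, that shows $k$ to be attainable. If groups of size at least $\eta^2$ contain half of its edges, we are done by Lemma \ref{lem:refine}. Otherwise discard these groups and apply Lemma \ref{lem:pairs}. We may then assume that at most $Z$ pairs lie in a common group, where
\[
\frac{n^2\eta^2}{kd}\le Z\lesssim\frac{n^2\eta^2}{kd}.
\]

A \emph{link} is a triple $(u,v,u')$ such that $u<_vu'$ are consecutive elements of a group of $v$. The number $\lambda$ of links satisfies $|H|/2\le\lambda\le nd$. A link is determined by its first edge $uv$, and at most $2Z$ ordered pairs $(u,u')$ occur in links. Put $t=\lambda/(40Z)$. Then
\begin{equation}\label{eq:t}
\frac{k}{\Delta\eta^2}\lesssim t\le\frac{k}{\Delta\eta^2}.
\end{equation}
From $k\ge\sqrt d$ and \eqref{eq:cap} we get $1\le t\le n/d$.

Sample the red curves with probability $t/n$, and divide the blue curves into classes according to their traces on the sample $S$. Fix $S$ so that $|S|\le2t$ and the conclusion of Claim \ref{claim:sample} holds.

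For a given pair $(u,u')$, list the curves $v$ for which $(u,v,u')$ is a link, in the order $<_u$. All of them touch both $u$ and $u'$. For $x\in S\setminus\{u,u'\}$, apply Claim \ref{claim:abab} to the three red curves $u,x,u'$, with $u$ as the common curve. It shows that the property of meeting $x$ changes at most twice along the list. So the list consists of at most $2|S|+1\le5t$ runs, each contained in one blue class. Cut every run into disjoint triples, leaving out at most two of its elements. In total this leaves out at most $2Z\cdot10t=\lambda/2$ links.

We have found at least $\lambda/6$ \emph{blocks} $(u,u';v_1,v_2,v_3)$. In each block, $v_1,v_2,v_3$ lie in one class $C$, and $(u,v_i,u')$ is a link for each $i$. No link is used by two blocks. Give the block the type of $(u,C)$, and keep the blocks of the more frequent type. Let $F$ be the graph formed by their edges $uv_1,uv_2,uv_3$. It is large, and by Claim \ref{claim:sample} the blue classes form an $L'$-partition of $F$ with
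\[
L'=4nt^{-1}\ln n+d\lesssim n/t.
\]
Every group of this partition is a disjoint union of triples coming from blocks. Put $K=\Delta^2\eta^6$.

\smallskip
\noindent\emph{Case 1: groups of size at least $2K$ contain at least half of the edges of $F$.}
Keep only these groups. The groups of a red curve are then exactly the parts into which the traces on $S$ divide its remaining neighbors. By Lemma \ref{lem:traces}(b), we can shrink them to size at least $K$ so that (ii) holds with $g'\lesssim t$. By Lemma \ref{lem:refine}, $t\sqrt K$ is attainable. By \eqref{eq:t}, this number equals $\eta k$ up to a polylogarithmic factor.

\smallskip
\noindent\emph{Case 2: groups of size less than $2K$ contain at least half of the edges of $F$.}
We show that this is impossible. Apply Lemma \ref{lem:pairs} to these groups. We are left with $\gtrsim nd$ blocks, and with a graph $\Pi$ on the blue curves that contains the three blue pairs of each of them and satisfies
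\[
|\Pi|\lesssim \frac{nKL'}{d}\lesssim\frac{n^2K}{td}.
\]

Fix a blue curve $v$ and consider the remaining blocks with $v_1=v$. To each of them assign its \emph{interval}, the span of $\{u,u'\}$ on $v$. We need three facts.
\begin{itemize}
\item Every slot of $v$ lies in at most $g$ of the intervals. Indeed, different blocks use different links at $v$, links from the same group have disjoint intervals, and $H$ satisfies (ii).
\item The interval of a block contains the pivots of $v_2$ and of $v_3$ on $v$. This follows from Claim \ref{claim:pivot}, since $u<_{v_i}u'$ for $i=1,2,3$.
\item Different blocks have different pairs $\{v_2,v_3\}$. Otherwise $v,v_2,v_3$ would have at least three common neighbors.
\end{itemize}

Let $D\le\deg_\Pi(v)$ be the number of curves that occur as $v_2$ or $v_3$ in these blocks. Number them in the order of their pivots on $v$, breaking ties arbitrarily. By the third fact, there are at most $D\sqrt g$ blocks in which the numbers of $v_2$ and $v_3$ differ by at most $\sqrt g$. By the second fact, the interval of any other block contains the pivots of more than $\sqrt g$ of the $D$ curves. By the first fact, there are at most $Dg/\sqrt g$ such blocks. So at most $2\sqrt g\,\deg_\Pi(v)$ blocks have $v_1=v$.

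Summing over $v$, we get $nd\lesssim\sqrt k\cdot n^2K/(td)$. With \eqref{eq:t} this becomes
\[
1\lesssim\frac{\sqrt k\,\Delta K}{t}\lesssim\frac{\Delta^4\eta^8}{\sqrt k}.
\]
But $\Delta^4\eta^8=\Theta(n^{4/33})$, whereas $\sqrt k\ge d^{1/4}=\Theta(n^{4/33+\eps/4})$. This is a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The edges at blue curves of degree at least $|G|/(2n)$ form a large graph. Putting all red curves in one class gives an $(n,1)$-partition of it, whose groups have size $\Omega(d)$. By Lemma \ref{lem:refine} with $k=1$, the number $\sqrt d$ is attainable. After $\lceil1/\eps\rceil$ applications of Lemma \ref{lem:step} we obtain an attainable number larger than $n$, contradicting \eqref{eq:cap}. So for large $n_0$, every red-blue family of $n_0$ curves has fewer than $n_0^{49/33+\eps}$ tangencies.
\end{proof}

It remains to decide whether every red-blue family has $n^{4/3+o(1)}$ tangencies. The proof above starts from pairs with about $\sqrt d/\Delta=d^{5/2}/n$ common neighbors, so going below $n^{7/5}$ would need a different starting point. The conjecture of Pach and Tardos is also left open: our proof of Theorem \ref{thm:doubly} uses the signs of the non-touching pairs, which a general $0$-$1$ matrix does not provide.

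\end{document}
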